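\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cyc}{\mathfrak{S}}

\begin{document}

\title[Duality and curvature of paracontact $(\kappa,\mu)$-manifolds]{A SHORT PROOF OF THE DUALITY AND CURVATURE THEOREMS FOR PARACONTACT $(\kappa,\mu)$-MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cappelletti Montano, K\"{u}peli Erken and Murathan proved that a definite paracontact $(\kappa,\mu)$-manifold with $\kappa\neq-1$ carries compatible contact metric structures satisfying a nullity condition. They also found the curvature tensor of every paracontact $(\kappa,\mu)$-manifold with $\kappa\neq-1$. We give a short, self-contained proof of both results, which does not separate the cases $\kappa>-1$ and $\kappa<-1$. The tensors $\varphi$, $h$, $\varphi h$ span a three-dimensional space of horizontally parallel endomorphisms, on which the Reeb field acts as a commutator. Every element of this space with square $\pm I$ is then a $(\kappa',\mu')$-structure, and the curvature is fixed by the first Bianchi identity.
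\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $(M,\varphi,\xi,\eta,g)$ be a contact metric or a paracontact metric manifold, and put $h=\frac12\mathcal{L}_\xi\varphi$. One calls $M$ a \emph{$(\kappa,\mu)$-manifold} when
\begin{equation}\label{nullity}
R_{XY}\xi=\kappa\bigl(\eta(Y)X-\eta(X)Y\bigr)+\mu\bigl(\eta(Y)hX-\eta(X)hY\bigr)
\end{equation}
with real constants $\kappa$, $\mu$. The Riemannian theory is due to Blair, Koufogiorgos and Papantoniou (\cite{BKP}), and a closed formula for the curvature in the non-Sasakian case was given by Boeckx (\cite{Bo}). The paracontact version arose in \cite{CD2}, where Cappelletti Montano and Di Terlizzi attached a paracontact structure satisfying \eqref{nullity} to each non-Sasakian contact metric $(\kappa,\mu)$-manifold.

Paracontact $(\kappa,\mu)$-manifolds were then studied in their own right by Cappelletti Montano, K\"{u}peli Erken and Murathan (\cite{CKM}). Their main results concern the case $\kappa\neq-1$. The \emph{duality theorem} (\cite[Theorems 4.5, 4.7, 5.6]{CKM}) reverses the construction of \cite{CD2}: under a definiteness assumption, $\eta$ carries explicit contact metric $(\kappa',\mu')$-structures. The \emph{curvature theorem} (\cite[Corollaries 4.12, 5.9]{CKM}) expresses the whole curvature tensor through $\varphi$, $h$ and $\varphi h$.

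To our knowledge the proofs in \cite{CKM} are the only ones in the literature. They start from curvature identities of Zamkovoy (\cite{Za}) and treat $\kappa>-1$ and $\kappa<-1$ separately, diagonalizing $h$ in one case and $\varphi h$ in the other. Duality is obtained from the characterizations of $(\kappa,\mu)$-spaces by bi-Legendrian connections (\cite{CD1}, \cite{C1}). The curvature is computed block by block from Ricci identities, and only at the end do the two cases turn out to give the same formula.

The proof below needs none of these tools. In \S\,\ref{third} we rewrite \eqref{nullity} as three equations for $\nabla\xi$. They imply that the real span $V$ of $\varphi$, $h$, $\varphi h$ consists of horizontally parallel tensors, and that $\mathcal{L}_\xi$ acts on $V$ as the commutator with one element $A\in V$. These two properties do not single out $\varphi$ among the elements of $V$ with square $\pm I$, and this is the reason for the duality (\S\,\ref{duality}). In \S\,\ref{curvature} we show that a curvature tensor commuting with $V$ is determined by its Bianchi sum, and we write it down as a sum of four conjugate terms. Apart from basic pseudo-Riemannian geometry, we quote only the curvature characterization of Sasakian manifolds. Since we carry along the sign of $\varphi^2$, the construction of \cite{CD2} and Boeckx's formula come out as well.

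Several ingredients have antecedents. Horizontal parallelism of $\varphi$ and $h$ is known from \cite{BKP} and \cite{CKM}, with other proofs, and Boeckx and Cho (\cite{BC}) proved a converse in the Riemannian case. The anticommuting triple $\varphi$, $h$, $\varphi h$ and connections preserving it were studied by Cappelletti Montano (\cite{C2}). The linear equations for its Lie derivatives appear in \cite{CD2} and \cite{CKM}, and Dacko (\cite{Da}) solved such equations in dimension $3$ by conjugating with a matrix exponential. In the contact metric case $A$ is, up to a factor, the Sasakian or para-Sasakian structure tensor of \cite{CCM}. Finally, \eqref{ansatz} is modelled on the curvature of the special symplectic connections of Cahen and Schwachh\"{o}fer (\cite{CS}) for the group $\mathrm{SL}(2,\mathbb{R})\cdot\mathrm{SO}(p,q)$. No result of these papers is used in the proofs.

Two statements of \cite{CKM} need care. For $\kappa<-1$ definiteness has to be understood as it is used in the proofs there (Remark \ref{definite}). Moreover, the invariance of \eqref{nullity} under $\cD$-homothetic deformations, which we prove for $\kappa\neq-1$, can fail for $\kappa=-1$ (Example \ref{example}).

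\section{Preliminaries}\label{preliminaries}

Let $(M^{2n+1},\eta)$ be a contact manifold with Reeb field $\xi$ and contact distribution $\cD=\ker\eta$. Sections of $\cD$ are called \emph{horizontal}. We put $\omega=d\eta$, normalized as in \cite{Bl}, so that $\eta([X,Y])=-2\omega(X,Y)$ for horizontal $X,Y$. Endomorphisms of $\cD$ are extended by zero on $\xi$. The identities of $\cD$ and $TM$ are denoted by $I$ and $\id$, and $\cyc$ is the cyclic sum over $X,Y,Z$.

The flow of $\xi$ preserves $\eta$, $\cD$ and $\omega$. For an endomorphism $P$ of $\cD$ we write $\dot P=\mathcal{L}_\xi P$, that is, $\dot PX=[\xi,PX]-P[\xi,X]$. We call $P$ \emph{Hamiltonian} if $\omega(PX,Y)=-\omega(X,PY)$, or equivalently if $\omega(\cdot,P\cdot)$ is symmetric.

An \emph{associated structure of sign $\eps=\pm1$} is a Hamiltonian endomorphism $\varphi$ with $\varphi^2=\eps I$. Its metric is
\begin{equation*}
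g=\eps\,\omega(\cdot,\varphi\cdot)+\eta\otimes\eta .
\end{equation*}
Thus $g(X,\varphi Y)=\omega(X,Y)$, and $\varphi$ is $g$-skew. Paracontact metric structures are exactly the associated structures of sign $1$. Contact metric structures are those of sign $-1$ with $g$ positive definite. A contact metric structure is Sasakian if and only if $R_{XY}\xi=\eta(Y)X-\eta(X)Y$ (\cite{Bl}). Here $R_{XY}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $\nabla$ is the Levi-Civita connection.

Put $h=\frac12\dot\varphi$ and $k=\varphi h$. Differentiating the defining properties of $\varphi$ shows that $h$ is Hamiltonian and anticommutes with $\varphi$. Hence $k$ is Hamiltonian, $\varphi,h,k$ anticommute pairwise, and $k^2=-\eps h^2$. Both $h$ and $k$ are $g$-symmetric, since $g(\cdot,h\cdot)=\eps\omega(\cdot,k\cdot)$ and $g(\cdot,k\cdot)=\omega(\cdot,h\cdot)$. The symmetric and skew parts of $\nabla\eta$ are $\frac12\mathcal{L}_\xi g=\eps g(\cdot,k\cdot)$ and $\omega$, so
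\begin{equation}\label{B}
B:=\nabla\xi=-\varphi+\eps k,\qquad B^2=\eps(I-h^2).
\end{equation}

For horizontal $X,Y$ let $D_XY$ be the horizontal part of $\nabla_XY$, so that
\begin{equation}\label{gauss}
\nabla_XY=D_XY-g(BX,Y)\xi .
\end{equation}
This partial connection preserves $g|_{\cD}$, and $D_XY-D_YX$ is the horizontal part of $[X,Y]$. These two properties characterize $D$, by the usual fact that
\begin{equation}\label{braid}
t(X,Y,Z)=t(Y,X,Z)=-t(X,Z,Y)\ \text{ for all }X,Y,Z\quad\Longrightarrow\quad t=0 .
\end{equation}

\section{Preliminary results on $(\kappa,\mu)$-structures}\label{third}

A \emph{$(\kappa,\mu)$-structure} is an associated structure satisfying \eqref{nullity}. Given an associated structure and constants $\kappa,\mu$, we set
\begin{equation*}
\rho=1+\eps\kappa,\qquad m=1-\frac{\mu}{2},\qquad A=m\varphi-\eps k=-B-\frac{\mu}{2}\varphi .
\end{equation*}

\begin{lemma}\label{criterion}
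An associated structure is a $(\kappa,\mu)$-structure if and only if
\begin{enumerate}
\item[(a)] $(D_XB)Y=(D_YB)X$ for all horizontal $X,Y$;
\item[(b)] $B^2=-\kappa I$, or equivalently $h^2=\rho I$;
\item[(c)] $\dot A=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition \eqref{nullity} means that $R_{XY}\xi=0$ and $R_{X\xi}\xi=\kappa X+\mu hX$ for horizontal $X,Y$. The vector $R_{XY}\xi=\nabla_X(BY)-\nabla_Y(BX)-B[X,Y]$ is orthogonal to $\xi$, so it equals $(D_XB)Y-(D_YB)X$. Thus the first equation is (a). Next,
\begin{equation*}
R_{X\xi}\xi=-\nabla_\xi(BX)+B[\xi,X]=-(\dot B+B^2)X .
\end{equation*}
As $\dot A=-\dot B-\mu h$, the second equation reads $\dot A=B^2+\kappa I$. The right side commutes with $\varphi$, by \eqref{B}. The left side $2mh-\eps\dot k$ anticommutes with $\varphi$, because $k=\frac14[\varphi,\dot\varphi]$ gives $\dot k=\frac14[\varphi,\ddot\varphi]$. So the equation holds if and only if both sides vanish.
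\end{proof}

Thus $h$ and $k$ are invertible when $\rho\neq0$. For paracontact structures this is the condition $\kappa\neq-1$.

\begin{proposition}\label{parallel}
A $(\kappa,\mu)$-structure with $\rho\neq0$ satisfies $D\varphi=0$ and $Dh=0$.
\end{proposition}

\begin{proof}
Let $\cD^\pm$ be the eigenbundles of $\varphi$ for the eigenvalues $\pm\sigma$, where $\sigma=1$ if $\eps=1$. If $\eps=-1$ we complexify and take $\sigma=i$. Each $\cD^\pm$ is null for $g$ and $\omega$, and so is its own orthogonal complement in $\cD$. The endomorphisms $k$ and $D_X\varphi$ anticommute with $\varphi$, so they exchange $\cD^+$ and $\cD^-$.

Consider $p(X,Y,Z)=(D_X\omega)(Y,Z)=g(Y,(D_X\varphi)Z)$. It vanishes when its last two arguments lie in opposite eigenbundles, and $\cyc\,p(X,Y,Z)=0$ because $d\omega=0$. Therefore, for $X\in\Gamma(\cD^+)$ and $Y,Z\in\Gamma(\cD^-)$,
\begin{equation*}
0=p(X,Y,Z)=-2\sigma g(Y,D_XZ).
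\end{equation*}
Hence $D_X$ preserves $\cD^-$.

Now take $X,Y\in\Gamma(\cD^+)$. Then $[X,Y]$ is horizontal, and (a) reads
\begin{equation*}
-\sigma[X,Y]+\eps\bigl(D_X(kY)-D_Y(kX)\bigr)=(-\varphi+\eps k)[X,Y].
\end{equation*}
We have just seen that $D_X(kY)$ and $D_Y(kX)$ lie in $\cD^-$. Comparing $\cD^+$-components, we find that $k$ kills the $\cD^-$-component of $[X,Y]$. So $\cD^+$ is integrable. For sections $X,Y,Z$ of $\cD^+$ the expression $g(D_XY,Z)$ is then symmetric in $X,Y$ and skew in $Y,Z$. By \eqref{braid} it vanishes, so $D_X$ preserves $\cD^+$ too. The same argument applies with $\cD^+$ and $\cD^-$ exchanged, and thus $D\varphi=0$.

Condition (a) now says that $F(X,Y)=(D_Xh)Y$ is symmetric. Differentiating $\varphi h+h\varphi=0$ and $h^2=\rho I$ gives $F(X,\varphi Y)=-\varphi F(X,Y)$ and $F(X,hY)=-hF(X,Y)$. By symmetry the same rules hold in the first argument. Applying them in the two possible orders,
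\begin{equation*}
\varphi hF(X,Y)=F(\varphi X,hY)=h\varphi F(X,Y).
\end{equation*}
Since $\varphi h=-h\varphi$ is invertible, $F=0$.
\end{proof}

For $\rho\neq0$, let $V$ be the space of linear combinations of $\varphi,h,k$ with \emph{constant} real coefficients. Its elements are Hamiltonian, and $A,B\in V$. For $P,Q\in V$ we have $PQ+QP=2\langle P,Q\rangle I$, where $\langle\,,\rangle$ is the scalar product for which $\varphi,h,k$ are orthogonal and
\begin{equation*}
\langle\varphi,\varphi\rangle=\eps,\qquad\langle h,h\rangle=\rho,\qquad\langle k,k\rangle=-\eps\rho .
\end{equation*}

\begin{corollary}\label{key}
Every $P\in V$ satisfies $DP=0$ and $\dot P=[A,P]$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition \ref{parallel}. The derivations $\mathcal{L}_\xi$ and $[A,\cdot\,]$ agree on $A$ by (c), and on $\varphi$ because $[A,\varphi]=-\eps[k,\varphi]=2h$. So they agree on $k=\eps(m\varphi-A)$ and on $h=\eps\varphi k$.
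\end{proof}

The rest of this section is not needed for the two main theorems. A \emph{$\cD$-homothetic deformation} replaces $\eta$ by $\alpha\eta$, for a constant $\alpha>0$, and keeps $\varphi$.

\begin{corollary}\label{homothety}
Suppose that a $(\kappa,\mu)$-structure satisfies $D\varphi=0$, as is the case when $\rho\neq0$. Then its $\cD$-homothetic deformation is a $(\bar\kappa,\bar\mu)$-structure, with $\bar\kappa=(\kappa+\eps-\eps\alpha^2)/\alpha^2$ and $\bar\mu=(\mu+2\alpha-2)/\alpha$.
\end{corollary}

\begin{proof}
The deformation divides $\xi$, $h$ and $k$ by $\alpha$, multiplies $g|_\cD$ by $\alpha$, and leaves $D$ unchanged. As $\varphi$ and $B$ satisfy (a), so does $\bar B=-\varphi+\eps k/\alpha$. Condition (b) holds with $\bar\rho=\rho/\alpha^2$, and (c) with $\bar m=m/\alpha$, since then $\bar A=A/\alpha$.
\end{proof}

In \cite[Proposition 3.6]{CKM} this is stated for all paracontact $(\kappa,\mu)$-manifolds. The next example shows that some hypothesis is needed when $\kappa=-1$.

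\begin{example}\label{example}
On $\mathbb{R}^5$ take $\eta=dz-y_1dx_1-y_2dx_2$, $X_i=\partial_{x_i}+y_i\partial_z$, $Y_i=\partial_{y_i}$ and $f=e^{-2z}$. Define a paracontact metric structure by $\varphi Y_i=-Y_i$ and $\varphi E_i=E_i$, where $E_i=X_i+fY_i$. Then $hY_i=0$ and $hE_i=-2fY_i$, so $BX_i=-X_i$ and $BY_i=Y_i$. Hence (b) and (c) hold with $\kappa=-1$, $\mu=0$. All brackets of the $X_i,Y_j$ are multiples of $\xi$, and
\begin{equation*}
g(X_i,X_j)=f\delta_{ij},\qquad g(X_i,Y_j)=-\tfrac12\delta_{ij},\qquad g(Y_i,Y_j)=0 .
\end{equation*}
The Koszul formula gives $D_{X_i}Y_j=D_{Y_j}X_i=0$, and (a) follows. So this is a $(-1,0)$-structure. If a deformation with $\alpha\neq1$ satisfied a nullity condition, then (a) would hold for both $B$ and $\bar B$, hence for $\varphi$. That would give $\varphi[E_1,E_2]=[E_1,E_2]$, whereas $[E_1,E_2]=2f(y_2Y_1-y_1Y_2)$.
\end{example}

\section{Duality for $(\kappa,\mu)$-manifolds}\label{duality}

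We first prove a statement in which contact and paracontact structures play the same role.

\begin{theorem}\label{transfer}
Let $\varphi$ be a $(\kappa,\mu)$-structure of sign $\eps$ with $\rho\neq0$. Let $\varphi'\in V$ satisfy $\langle\varphi',\varphi'\rangle=\eps'=\pm1$, and put $m'=\eps'\langle A,\varphi'\rangle$. Then $\varphi'$ is a $(\kappa',\mu')$-structure of sign $\eps'$ on $(M,\eta)$, where
\begin{equation}\label{constants}
\kappa'=\kappa+\eps'(m'^2-1)-\eps(m^2-1),\qquad\mu'=2-2m' .
\end{equation}
\end{theorem}

\begin{proof}
Since $\varphi'$ is Hamiltonian and $\varphi'^2=\eps'I$, it is an associated structure. We mark its tensors with a prime. The partial connection $D$ preserves $\omega$ and $\varphi'$, hence $g'|_\cD$, and so $D'=D$. Write $A=m'\varphi'+N$. Then $N\in V$ is orthogonal to $\varphi'$, that is, it anticommutes with $\varphi'$. By Corollary \ref{key},
\begin{equation*}
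h'=\tfrac12[A,\varphi']=N\varphi',\qquad k'=-\eps'N,\qquad B'=-\varphi'-N .
\end{equation*}
We apply Lemma \ref{criterion}. Condition (a) holds because $B'\in V$ is parallel. Condition (c) holds with $\mu'=2-2m'$, because then $A'=m'\varphi'+N=A$. Condition (b) holds with
\begin{equation*}
\kappa'=-\langle B',B'\rangle=-\eps'-\langle N,N\rangle=\eps'(m'^2-1)-\langle A,A\rangle ,
\end{equation*}
and $\langle A,A\rangle=\eps m^2-\eps\rho=\eps(m^2-1)-\kappa$.
\end{proof}

For $\eps=-1$ and $\varphi'=h/\sqrt{1-\kappa}$ we get the paracontact $(\kappa-2+m^2,2)$-structure of \cite{CD2}. To go in the other direction, it remains to see when $g'$ is Riemannian.

Let $\eps=1$ and $\rho=1+\kappa\neq0$. The Pang invariants (\cite{Pa}) of the Legendre foliations $\cD^\pm$ are the forms $\Pi^\pm(X,Y)=2\omega([\xi,X],Y)$ on $\cD^\pm$. Since $2hX=(\pm I-\varphi)[\xi,X]$ for $X\in\Gamma(\cD^\pm)$, we have
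\begin{equation}\label{pang}
\Pi^\pm=2g(h\cdot,\cdot)|_{\cD^\pm},\qquad\Pi^-(hX,hY)=\rho\,\Pi^+(X,Y)\quad(X,Y\in\cD^+).
\end{equation}

\begin{definition}\label{def}
A paracontact $(\kappa,\mu)$-manifold with $\kappa\neq-1$ is \emph{positive} (\emph{negative}) \emph{definite} if $\Pi^+$ is positive (negative) definite. We put $s=1$ in the first case and $s=-1$ in the second.
\end{definition}

\begin{theorem}[Duality theorem]\label{main}
Let $(M,\varphi,\xi,\eta,g)$ be a positive or negative definite paracontact $(\kappa,\mu)$-manifold with $\kappa\neq-1$. Let $a,b$ be real numbers with $ab=4(1+\kappa)$ and $sa>0$, and define
\begin{equation*}
\varphi_{a,b}=\tfrac2a\,h\ \text{ on }\cD^+,\qquad\varphi_{a,b}=-\tfrac2b\,h\ \text{ on }\cD^-,\qquad g_{a,b}=-d\eta(\cdot,\varphi_{a,b}\cdot)+\eta\otimes\eta .
\end{equation*}
Then $(\varphi_{a,b},\xi,\eta,g_{a,b})$ is a contact metric $(\kappa',\mu')$-structure, with
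\begin{equation*}
\kappa'=1-\frac{(a-b)^2}{16}-\Bigl(1-\frac\mu2\Bigr)^2,\qquad\mu'=2-\frac{a+b}{2}.
\end{equation*}
It is Sasakian if and only if $a=b$ and $\mu=2$.
\end{theorem}

\begin{proof}
As $k=\mp h$ on $\cD^\pm$, we have $\varphi_{a,b}=(\frac1a-\frac1b)h-(\frac1a+\frac1b)k\in V$. Therefore
\begin{equation*}
\langle\varphi_{a,b},\varphi_{a,b}\rangle=-\frac{4\rho}{ab}=-1,\qquad m'=-\langle A,\varphi_{a,b}\rangle=\rho\Bigl(\frac1a+\frac1b\Bigr)=\frac{a+b}{4}.
\end{equation*}
Theorem \ref{transfer} applies, and \eqref{constants} with $\kappa=\frac{ab}{4}-1$ gives the stated constants.

The bundles $\cD^+$ and $\cD^-$ are $g_{a,b}$-orthogonal, and $g_{a,b}$ restricts on them to $\Pi^+/a$ and $\Pi^-/b$. The first form is positive definite by hypothesis. So is the second, since $\Pi^-(hX,hX)/b=\frac a4\Pi^+(X,X)$ by \eqref{pang}. Thus $g_{a,b}$ is Riemannian.

Finally, $h'^2=(1-\kappa')I$ and $h'$ is symmetric for this Riemannian metric, so $\kappa'=1$ forces $h'=0$. Hence $R'_{XY}\xi=\eta(Y)X-\eta(X)Y$ holds if and only if $\kappa'=1$, that is, if and only if $a=b$ and $\mu=2$.
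\end{proof}

For $\kappa>-1$ this is the family of \cite[Theorem 4.5]{CKM}, where the nullity condition is obtained for $\mu=2$ only (and $a+b$ is misprinted as $a-b$ in the value of $\mu'$). The canonical structures of \cite[Theorems 4.7, 5.6]{CKM} are the members with $|a|=|b|$.

\begin{corollary}\label{canonical}
Let $M$ be as in Theorem \ref{main}, and put $\lambda=\sqrt{|1+\kappa|}$.
\begin{enumerate}
\item[(i)] If $\kappa>-1$, then $-s\varphi h/\lambda$ is a contact metric $(\kappa',\mu')$-structure with $\kappa'=1-(1-\frac\mu2)^2$ and $\mu'=2(1-s\lambda)$. It is Sasakian if and only if $\mu=2$.
\item[(ii)] If $\kappa<-1$, then $sh/\lambda$ is a contact metric $(\kappa',\mu')$-structure with $\kappa'=\kappa+2-(1-\frac\mu2)^2$ and $\mu'=2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $a=b=2s\lambda$ in (i), and $a=-b=2s\lambda$ in (ii).
\end{proof}

\begin{remark}\label{definite}
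In \cite[Definition 3.14]{CKM} the forms $\Pi^+$ and $\Pi^-$ are required to be definite of the same sign. For $\kappa>-1$ this agrees with Definition \ref{def}, by \eqref{pang}. For $\kappa<-1$, \eqref{pang} shows that it never happens. What the proof of \cite[Theorem 5.6]{CKM} uses is the index condition of \cite[Proposition 3.12]{CKM}, namely that $-sg$ is positive definite on the $\lambda$-eigenbundle of $k$. This is equivalent to Definition \ref{def}. Indeed, $\varphi$ exchanges the two eigenbundles of $k$ and reverses the sign of $g$, so the index condition says that $-sg(\cdot,k\cdot)$ is positive definite on $\cD$. That form is the orthogonal sum of $\frac s2\Pi^+$ and $-\frac s2\Pi^-$, and \eqref{pang} applies.
\end{remark}

\section{The curvature of $(\kappa,\mu)$-manifolds}\label{curvature}

For endomorphisms $P,Q$ we write
\begin{equation*}
(P\wedge Q)_{XY}Z=g(PY,Z)QX-g(PX,Z)QY,\qquad(\omega\otimes\varphi)_{XY}Z=\omega(X,Y)\varphi Z .
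\end{equation*}
The operators $(P\wedge P)_{XY}$ and $(P\wedge Q+Q\wedge P)_{XY}$ are always $g$-skew.

\begin{theorem}[Curvature theorem]\label{curv}
The curvature tensor of a $(\kappa,\mu)$-structure of sign $\eps$ with $\rho\neq0$ is
\begin{equation}\label{R}
\begin{split}
R={}&-\eps m\Bigl(\id\wedge\id+\frac1\rho\,h\wedge h\Bigr)+\id\wedge h+h\wedge\id-\frac\mu2\,\varphi\wedge\varphi\\
&+\Bigl(\frac m\rho-1\Bigr)k\wedge k-\mu\,\omega\otimes\varphi+E\wedge L+L\wedge E,
\end{split}
\end{equation}
where $E=\eta\otimes\xi$ and $L=(\kappa+\eps m)\id+(\mu-1)h$.
\end{theorem}

\begin{proof}
Regarded as $4$-tensors in $X,Y,Z,W$, both sides are skew in each pair and symmetric under exchange of the pairs. For $Z=\xi$ the right side of \eqref{R} reduces to that of \eqref{nullity}. So we may assume that all arguments are horizontal, and then the terms containing $E$ vanish.

Extend $D$ to a metric connection on the bundle $\cD$ by setting
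\begin{equation*}
D_\xi Z=\nabla_\xi Z+\frac\mu2\varphi Z=[\xi,Z]-AZ .
\end{equation*}
By Corollary \ref{key}, every element of $V$ is parallel in all directions. From \eqref{gauss} and $\eta([X,Y])=-2\omega(X,Y)$ we obtain, for the curvature $K$ of this connection,
\begin{equation}\label{RK}
R=K-B\wedge B-\mu\,\omega\otimes\varphi\qquad\text{on }\cD .
\end{equation}
The tensor $K_{XY}$ is skew in $X,Y$ and has the following properties:
\begin{enumerate}
\item[(i)] $K_{XY}$ is $g$-skew;
\item[(ii)] $K_{XY}$ commutes with $V$;
\item[(iii)] $\cyc\,K_{XY}Z=-2\,\cyc\,\omega(Y,Z)AX$.
\end{enumerate}
The last one follows from \eqref{RK} and the Bianchi identity for $R$, since $g(BY,Z)-g(BZ,Y)=2\omega(Y,Z)$ and $2B+\mu\varphi=-2A$.

\emph{At most one tensor has these properties.} Let $\Delta$ be the difference of two such tensors, and let $S\in\{I,h,k\}$. Since $S$ is $g$-symmetric and commutes with $\Delta_{XY}$, the $4$-tensor $g(S\Delta_{XY}Z,W)$ is skew in each pair. It satisfies the first Bianchi identity, so it is symmetric under exchange of the pairs. Using this for $S$ and then for $I$,
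\begin{equation*}
g(S\Delta_{XY}Z,W)=g(\Delta_{ZW}X,SY)=g(\Delta_{X,SY}Z,W).
\end{equation*}
Thus $\Delta_{X,SY}=S\Delta_{XY}=\Delta_{SX,Y}$, and so $hk\Delta_{XY}=\Delta_{hX,kY}=kh\Delta_{XY}$. As $hk=-kh$ is invertible, $\Delta=0$.

\emph{One such tensor is}
\begin{equation}\label{ansatz}
\hat K_{XY}=\sum_{q\in\{I,\varphi,h,k\}}q\,T_{XY}\,q^{-1},\qquad T_{XY}Z=\omega(AY,Z)X-\omega(AX,Z)Y .
\end{equation}
Indeed, conjugation by $\varphi$ or $h$ permutes the four summands, which gives (ii). Next,
\begin{equation*}
\cyc\,\hat K_{XY}Z=\cyc\sum_q\bigl(\omega(AY,q^{-1}Z)-\omega(AZ,q^{-1}Y)\bigr)qX .
\end{equation*}
Because $A$ is Hamiltonian, the coefficient of $qX$ vanishes for $q=I$. For the other three values, $q^{-1}=q/\langle q,q\rangle$ is Hamiltonian too, and the coefficient is
\begin{equation*}
-\omega\bigl(Y,(Aq^{-1}+q^{-1}A)Z\bigr)=-2\,\omega(Y,Z)\,\frac{\langle A,q\rangle}{\langle q,q\rangle}.
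\end{equation*}
Summing over the orthogonal basis $\varphi,h,k$ of $V$ gives (iii). Finally, $\omega(AY,Z)=g(CY,Z)$ with $C=h-\eps mI$, so the summand of \eqref{ansatz} indexed by $q$ is $((q^{-1})^*C)\wedge q$. The $g$-adjoints $(q^{-1})^*$ are $I$, $-\eps\varphi$, $h/\rho$, $-\eps k/\rho$. Hence
\begin{equation*}
\begin{split}
\hat K={}&-\eps m\Bigl(I\wedge I+\frac1\rho\,h\wedge h\Bigr)+m\Bigl(\varphi\wedge\varphi+\frac1\rho\,k\wedge k\Bigr)\\
&+(I\wedge h+h\wedge I)-\eps(\varphi\wedge k+k\wedge\varphi),
\end{split}
\end{equation*}
which shows (i).

Therefore $K=\hat K$. Substituting this and $B\wedge B=\varphi\wedge\varphi+k\wedge k-\eps(\varphi\wedge k+k\wedge\varphi)$ into \eqref{RK} gives \eqref{R}.
\end{proof}

\begin{remark}
For $\eps=1$ we have
\begin{equation*}
-\eps m=-1+\frac\mu2,\qquad\frac m\rho-1=\frac{-\kappa-\frac\mu2}{\kappa+1},\qquad\kappa+\eps m=\kappa+1-\frac\mu2 ,
\end{equation*}
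and \eqref{R} is, term by term, the formula of \cite[Corollaries 4.12, 5.9]{CKM}. No definiteness is assumed. The sign of $1+\kappa$ never enters the proof, which explains why one formula serves for both $\kappa>-1$ and $\kappa<-1$. For $\eps=-1$ and Riemannian $g$, \eqref{R} is Boeckx's formula (\cite{Bo}).
\end{remark}

\end{document}
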